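\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rv}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\llb}{\langle\!\langle}
\newcommand{\rrb}{\rangle\!\rangle}

\begin{document}

\title{Exact Momentum Signatures of the Percolation Threshold in Disordered 2D Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonmagnetic defects break a ferromagnet into clusters, and these clusters leave a trace in the propagation of spin waves. Tay, Gr\'emaud and Miniatura found that the forward peak of the magnon momentum distribution of a site-diluted square lattice oscillates in time. They attributed the oscillations to small clusters and left open whether the signal reveals the percolation transition and its critical properties. In this work, we prove that it does. We consider linear spin waves in the thermodynamic limit, at arbitrary defect density. We first show that, at every wave vector, all persistent frequencies are differences of eigenvalues of finite polyominoes, even when an infinite cluster is present. In particular, this cluster carries no undamped dispersive magnon. We next show that, at every wave vector other than the center and the corner of the Brillouin zone, the forward peak revives arbitrarily close to its initial height, during a positive fraction of the time, if and only if the magnetic sites do not percolate. Finally, the time-averaged peak tends to $(1-P_\infty)^2$ at long wavelengths, where $P_\infty$ is the percolation order parameter. Near the threshold, we determine its deviation from unity up to constant factors in terms of the one-arm probability. The forward signal thus gives access to the threshold, the order parameter and the exponents $\beta$ and $\nu$.
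\end{abstract}

\maketitle

\section{Introduction}

A plane wave launched in a random medium is scattered over its energy shell. Interference then builds a coherent backscattering peak \cite{CBS} and, once the motion is bounded, a coherent forward scattering (CFS) peak \cite{CFS}. Spin waves in disordered magnets are a natural setting for such momentum signatures \cite{Evers}.

When the disorder consists of nonmagnetic defects, the lattice also breaks into clusters. Tay, Gr\'emaud and Miniatura \cite{TGM} simulated this situation on a $50\times50$ lattice and observed time oscillations of the forward peak. They explained the frequencies by the spectra of small clusters, assuming that large clusters have fully random spectra. Among their open problems are the regular-to-random transition of the spectrum, and the signatures of the percolation transition and of its critical properties in the forward signal.

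The different roles of finite and infinite clusters in the long-wavelength response of dilute magnets have long been recognized \cite{KH,HK}, and the spectral function has been computed numerically \cite{CB}. The rigorous results that we know of concern the density of states. It has a dense set of atoms, some of which come from compact states of the infinite cluster \cite{KE,Chayes}, and all its atoms are eigenvalues of finite clusters \cite{Veselic} (see \cite{KP} for recent work on related graphs). For bond percolation on $\Z^2$, Bordenave, Sen and Vir\'ag proved that it has a continuous part exactly in the percolating phase \cite{BSV}. These results do not determine the signal at a given wave vector. In the clean lattice, for instance, the density of states is continuous while each plane wave has a sharp energy. Sharp waves are expected to disappear under disorder. Duerinckx and Shirley formulated this as a spectral problem for weak random potentials, and obtained decay on the kinetic time scale \cite{DS}.

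In this paper, we go beyond these works in three ways. First, we exclude sharp waves at all energies outside the spectra of finite clusters, for every wave vector and every defect density. This proves the frequency rule proposed in \cite{TGM}, with no assumption on large clusters. Second, we show that the regular-to-random transition is sharp at a fixed wave vector and occurs exactly at the percolation threshold. Third, we extract the order parameter and the critical scaling from the time-averaged signal. Our main tool is an adaptation to wave equations of the argument of Imry and Ma \cite{IM}, in the form given by Aizenman and Wehr \cite{AW}.

Sections~\ref{Model} and \ref{Mom} introduce the Hamiltonian and the forward signal. Section~\ref{Freq} deals with the oscillation frequencies, Section~\ref{Rev} with the revivals and Section~\ref{Crit} with the critical properties. Complete proofs are given in the Appendices.

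\section{Effective Disordered Hamiltonian}
\label{Model}

\subsection{Model of Disorder}

Each site $x\in\Z^2$ is independently vacant ($m_x=0$) with probability $\rho$ and occupied by a spin ($m_x=1$) with probability $p=1-\rho$. We always assume $0<\rho<1$. Disorder averages are written $\E$, and $\E^\circ$ is the average conditioned on $m_0=1$.

Linear spin waves are governed by the Laplacian of the occupied sites \cite{TGM},
\begin{equation}
(Hu)(x)=\sum_{y\sim x}m_xm_y\,[u(x)-u(y)].
\end{equation}
We set $\hbar$, the lattice constant and the product $JS$ of exchange constant and spin to unity, so that $0\le H\le8$. We write $H(m)$ when the configuration matters.

An infinite cluster exists if and only if $\rho<\rho^*\approx0.41$ \cite{Russo}, and it is then unique \cite{BK}. The order parameter $P_\infty$ is the probability that an occupied site belongs to it.

\subsection{Polyominoes and their Spectrum}

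A polyomino $\Cl$ is a finite connected set of sites. We denote by $\A$ the set of all Laplacian eigenvalues of all polyominoes. It is a countable set of algebraic numbers that contains $0$ and does not depend on $\rho$. Rectangles alone make it dense in $[0,8]$. Dominoes and trominoes give the values $0,1,2,3$, whose differences are the three lines observed in \cite{TGM}.

If $Hu=Eu$ has a nonzero solution of finite support, then $E\in\A$. Indeed, $u$ still solves the equation when only the occupied sites in its support and next to it are kept.

\section{Momentum Distribution}
\label{Mom}

\subsection{Forward Signal}

On a periodic lattice with $N$ sites, let $\Phi_k$ be the unit vector proportional to the truncated plane wave $e_k(x)=m_xe^{ik\cdot x}$. We define the forward signal by
\begin{equation}
F_N(k,t)=|\langle\Phi_k,e^{-iHt}\Phi_k\rangle|^2 .
\end{equation}
The forward peak of \cite{TGM} is $n(k,t)=p\,\E F_N(k,t)$, the number of defects being fixed there.

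To describe the limit $N\to\infty$, we use the stationary Floquet--Bloch representation \cite{DS}. Let $(\tau_ym)_x=m_{x+y}$. The Hilbert space $\mathfrak h_k$ consists of the square-integrable random fields such that
\begin{equation}
\psi(x+y,m)=e^{ik\cdot y}\psi(x,\tau_ym),
\end{equation}
with scalar product $\llb\psi,\phi\rrb=\E[\psi(0)^*\phi(0)]$. The operator $H$ is self-adjoint on $\mathfrak h_k$, and
\begin{equation}
\llb\psi,H\psi\rrb=\sum_{y=\hat e_x,\hat e_y}\E\big[m_0m_y|\psi(y)-\psi(0)|^2\big].
\label{eq:form}
\end{equation}
We call its eigenvectors \emph{Bloch waves}.

Let $\mu_k$ be the spectral measure of the unit vector $e_k/\sqrt p$. It is the normalized disorder-averaged spectral function. As shown in Appendix~\ref{AppLimit}, $F_N$ converges in probability to
\begin{equation}
F(k,t)=\Big|\int e^{-iEt}\,d\mu_k(E)\Big|^2 .
\label{eq:F}
\end{equation}
We denote by $w_k(E)=\mu_k(\{E\})$ the weight of the sharp line at energy $E$. It can be nonzero only if there is a Bloch wave at this energy.

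\subsection{Contribution of the Finite Clusters}

The measure splits as $\mu_k=\mu_k^{\rm fin}+\mu_k^\infty$. The part $\mu_k^\infty$ comes from the infinite cluster and has mass $P_\infty$. The other part is
\begin{equation}
\mu_k^{\rm fin}=\sum_{\Cl}p^{|\Cl|-1}\rho^{|\partial\Cl|}\sum_a|\hat\varphi_a(k)|^2\,\delta_{E_a}.
\label{eq:fin}
\end{equation}
Here $\Cl$ runs over polyominoes up to translation, $\partial\Cl$ is the set of outer neighbors of $\Cl$, the $(E_a,\varphi_a)$ are its orthonormal eigenpairs, and $\hat\varphi_a(k)=\sum_x\varphi_a(x)e^{-ik\cdot x}$. For $k\ne0$, the infinite cluster has no weight at $E=0$, and
\begin{equation}
w_k(0)=\E^\circ\Big[\Big|\frac1{|\Cl_0|}\sum_{x\in\Cl_0}e^{ik\cdot x}\Big|^2;\ |\Cl_0|<\infty\Big],
\label{eq:w0}
\end{equation}
where $\Cl_0$ is the cluster of the origin.

Isolated spins give $w_k(0)\ge\rho^4$, and dominoes give $w_k(2)\ge p\rho^6(2-\cos k_x-\cos k_y)$. For $k\neq0$, oscillations are thus present at \emph{every} defect density, and their onset does not locate the threshold. Note also that $F$ is of order unity. It is the part of the peak that \cite{TGM} finds to be quadratic in the cluster numbers. We do not study the corrections of order $1/N$, which is the order of the diffusive background.

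\subsection{Long-Time Observables}

We use two observables. The first is the time average
\begin{equation}
\F(k)=\lim_{T\to\infty}\frac1T\int_0^TF(k,t)\,dt=\sum_Ew_k(E)^2 .
\label{eq:avg}
\end{equation}
The second is the \emph{revival height} $\Rv(k)$, the supremum of the levels that $F(k,t)$ exceeds on a set of times of positive upper density. One has
\begin{equation}
\Rv(k)=\Big[\sum_Ew_k(E)\Big]^2 .
\label{eq:rev}
\end{equation}
Thus $1-\sqrt{\Rv(k)}$ is the mass of the continuous part of $\mu_k$.

\section{Oscillation Frequencies at Arbitrary Defect Densities}
\label{Freq}

Equation~\eqref{eq:fin} says nothing about the infinite cluster. This cluster does carry sharp lines, such as the antisymmetric state on two dangling spins with a common neighbor. It might also carry an undamped magnon, with an energy that varies with $k$ and $\rho$. Our first result rules this out.

\medskip\noindent
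\textbf{Result 1.} \emph{For every $\rho$ and every $k$, all Bloch waves have their energy in $\A$. In particular, $w_k(E)=0$ for $E\notin\A$. For almost every $k$, $w_k(E)>0$ for all $E\in\A$ and all $\rho$.}
\medskip

It follows that, up to a term whose modulus has zero time average,
\begin{equation}
F(k,t)\simeq\sum_{E,E'\in\A}w_k(E)\,w_k(E')\cos(E-E')t .
\label{eq:freq}
\end{equation}
The weights are nonnegative, so no cancellation occurs. For almost every $k$, the persistent frequencies are therefore \emph{exactly} the differences of elements of $\A$. Changing $\rho$ changes their weights and never their positions.

The proof, in Appendices~\ref{AppSpr} to \ref{AppR1}, rests on a balance specific to two dimensions. In a box of side $R$, one can make of order $R$ biased local changes without leaving the range of normal disorder fluctuations. The boundary of the box is also of order $R$. We use this balance twice. It first shows that a local change has zero forward scattering amplitude for a Bloch wave. It then shows that a local change cannot alter a certain count of solutions. For $E\notin\A$, however, attaching a dangling spin where the wave is nonzero would lower this count.

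\section{Revivals and the Percolation Threshold}
\label{Rev}

We introduce the function
\begin{equation}
s(k)=1-\tfrac19\big|2\cos k_x+e^{ik_y}\big|^2 ,
\end{equation}
which is positive except at $k=(0,0)$ and $k=(\pi,\pi)$.

\medskip\noindent
\textbf{Result 2.} \emph{If $\rho\ge\rho^*$, then $\Rv(k)=1$ for all $k$. If $\rho<\rho^*$, there is a constant $\kappa(\rho)>0$ such that, for all $k$,}
\begin{equation}
\kappa(\rho)\,s(k)\le1-\sqrt{\Rv(k)}\le P_\infty .
\label{eq:R2}
\end{equation}

At any fixed wave vector other than these two points, revivals are thus perfect if and only if the magnetic sites do not percolate. This covers the value $k=(0.6\pi,0)$ used in \cite{TGM}. Equivalently, the spectral function acquires a continuous part exactly when the infinite cluster appears, which locates the regular-to-random transition. This continuous part does not imply that eigenstates are extended.

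The exclusion of $k=0$ is necessary, since $F(0,t)=1$. We do not know whether the exclusion of $(\pi,\pi)$ is necessary.

The proof is given in Appendix~\ref{AppR2}. It uses dangling spins that can occupy three equivalent positions. Moving such a spin leaves the magnetic graph unchanged but changes the phase of the plane wave on it. As a result, $\mu_k$ dominates the local density of states of these spins. A unique continuation property then shows that they detect the continuous part of the density of states.

\section{Critical Properties of the Forward Signal}
\label{Crit}

\subsection{Order Parameter}

\noindent
\textbf{Result 3.} \emph{For every $\rho$,}
\begin{equation}
\lim_{k\to0,\;k\ne0}\F(k)=(1-P_\infty)^2 .
\label{eq:R3}
\end{equation}

A finite cluster much smaller than the wavelength is excited in its uniform mode and stays static. This accounts for the right-hand side. The substance of Eq.~\eqref{eq:R3} is that the infinite cluster contributes nothing in the limit, whereas an undamped long-wavelength magnon carrying its full weight would add $P_\infty^2$. Result 1 alone does not suffice here, because $\A$ is dense. Appendix~\ref{AppR3} shows that the weights of the low-energy lines of the infinite cluster tend to zero uniformly in $k$.

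\subsection{Scaling near the Threshold}

Let $\pi_1(r)$ be the probability, at $\rho^*$, that the origin is connected to distance $r$. Let $\xi$ be the correlation length defined from crossing probabilities \cite{Kesten87,Nolin}, with $\xi=\infty$ at $\rho^*$. The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants independent of $\rho$ and $k$.

\medskip\noindent
\textbf{Result 4.} \emph{For $\rho$ close enough to $\rho^*$ and $k\ne0$ small enough, with $\ell=\min(1/|k|,\xi)$,}
\begin{equation}
1-\F(k)\asymp
\begin{cases}
\pi_1(\ell), & \rho\le\rho^*,\\[2pt]
|k|^2\ell^2\,\pi_1(\ell), & \rho\ge\rho^*.
\end{cases}
\label{eq:R4}
\end{equation}

The proof is in Appendix~\ref{AppR4}. If $\pi_1(r)=r^{-\beta/\nu+o(1)}$ and $\xi=|\rho-\rho^*|^{-\nu+o(1)}$, Eq.~\eqref{eq:R4} gives
\begin{equation}
1-\F(k)=
\begin{cases}
|k|^{\beta/\nu+o(1)}, & \rho=\rho^*,\\
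(\rho^*-\rho)^{\beta+o(1)}, & \rho<\rho^*,\\
|k|^2(\rho-\rho^*)^{\beta-2\nu+o(1)}, & \rho>\rho^*,
\end{cases}
\end{equation}
where the last two lines hold for $|k|\xi\le1$. The proof of Result 4 also applies to the triangular lattice, where $\beta=5/36$ and $\nu=4/3$ are theorems \cite{LSW,SW}. There, the critical signal obeys $1-\F(k)=|k|^{5/48+o(1)}$. On the square lattice, Eq.~\eqref{eq:R4} is unconditional, while these numerical values rely on universality.

Results 3 and 4 remain true if the infinite-time average is taken on a finite lattice before $N\to\infty$, see Appendix~\ref{AppLimit}.

\section{Conclusion}

We have determined how site percolation appears in the forward signal of linear spin waves on a square lattice. The persistent frequencies are set by finite polyominoes at all densities, so they do not mark the transition. The transition is marked by the revival height, which equals unity exactly in the nonpercolating phase. The time-averaged signal measures the order parameter and the critical exponents.

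Our method gives no decay rate, and it shows that the continuous part of the signal is small only outside a set of times of zero density. Natural extensions are (i) the wave vector $(\pi,\pi)$ in Result 2, (ii) three dimensions, where the balance between bulk fluctuations and boundary fails, and (iii) interacting magnons, which remain open from the list of \cite{TGM}.

\appendix

\section{Thermodynamic Limit and Long-Time Observables}
\label{AppLimit}

Let $\mu^N$ be the spectral measure of $\Phi_{k_N}$, where the allowed wave vectors $k_N$ tend to $k$. Its $n$th moment is the lattice average of the bounded local quantity $e_{k_N}(x)^*(H^ne_{k_N})(x)$, divided by the fraction of occupied sites. By the law of large numbers, it tends in probability to $\llb e_k,H^ne_k\rrb/p$. The same holds when the number of defects is fixed. All measures are supported in $[0,8]$, so $\mu^N\to\mu_k$ weakly in probability. This gives Eq.~\eqref{eq:F}.

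The projector on the infinite cluster commutes with $H$ on $\mathfrak h_k$, which gives the splitting of $\mu_k$. A given polyomino is a cluster with probability $p^{|\Cl|}\rho^{|\partial\Cl|}$. Summing over its translates that contain the origin gives Eq.~\eqref{eq:fin}.

By Eq.~\eqref{eq:form}, a Bloch wave with $E=0$ equals a constant $c(m)$ on the infinite cluster, and $c(\tau_ym)=e^{-ik\cdot y}c(m)$. For $k\ne0$ this forces $\E c=0$. Mixing then gives $\E|c|^2=|\E[c^*\,c\circ\tau_y]|\to0$ as $y\to\infty$, so $c=0$. This proves Eq.~\eqref{eq:w0}.

By Wiener's theorem, the squared modulus of the Fourier transform of the continuous part of $\mu_k$ has zero time average. This gives Eq.~\eqref{eq:avg} and, with Result 1, Eq.~\eqref{eq:freq}. The atomic part $\sum_Ew_k(E)e^{-iEt}$ is almost periodic and has maximal modulus at $t=0$. It returns arbitrarily close to that value on sets of positive density, which gives Eq.~\eqref{eq:rev}.

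Finally, the infinite-time average on the finite lattice is $\F_N=\sum_E\mu^N(\{E\})^2$. For any $T$,
\[
\F_N\le\iint\frac{d\mu^N(E)\,d\mu^N(E')}{1+T^2(E-E')^2}.
\]
We let $N\to\infty$ and then $T\to\infty$. For a lower bound, we keep the zero modes of the clusters below a fixed size, and then let this size grow. For $k\neq0$ we obtain, in probability,
\[
w_k(0)^2-o(1)\le\F_N\le\F(k)+o(1).
\]
Appendices~\ref{AppR3} and \ref{AppR4} show that both $w_k(0)^2$ and $\F(k)$ obey Eqs.~\eqref{eq:R3} and \eqref{eq:R4}.

\section{Biased Local Changes}
\label{AppSpr}

We partition $\Z^2$ into \emph{tiles}, the translates of $\{0,\dots,4\}^2$ by $5\Z^2$. A \emph{block} is a square made of tiles. For a finite set $B$, we write $B^+=B\cup\partial B$, and $m^\gamma$ is the configuration $m$ with its pattern on $B$ replaced by $\gamma$. Changing finitely many sites preserves null sets. An almost sure statement therefore holds simultaneously for all finite modifications of $m$.

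Fix a block $Q$ of side $q$ and two distinct patterns $\alpha,\alpha'$ on $Q$. Consider the $R^2$ \emph{cells} $Q_j=Q+qj$, with $j\in\{0,\dots,R-1\}^2$, and their union $\Lambda$. Starting from $m$, we change each cell that carries $\alpha$ into $\alpha'$, independently and with probability $\lambda$. Let $m'$ be the result, and let $\zeta_j$ be the indicator that cell $j$ was changed.

The cells of $m'$ are independent, with law $\Prob+\lambda\Prob(\alpha)(\delta_{\alpha'}-\delta_\alpha)$. This law has density $1+\lambda h$, where $h$ is bounded and $\E h=0$. The density $D$ of the law of $m'$ therefore satisfies
\begin{equation}
\E D^2=(1+\lambda^2\E h^2)^{R^2}\le e^{A^2\E h^2}
\label{eq:D}
\end{equation}
whenever $\lambda\le A/R$. Moreover, by Bayes' formula,
\begin{equation}
\E[\zeta_j|m]\le\lambda,\qquad \E[\zeta_j|m']\le\lambda\,\frac{\Prob(\alpha)}{\Prob(\alpha')} .
\label{eq:post}
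\end{equation}

\section{Forward Scattering Amplitude of a Bloch Wave}
\label{AppFwd}

\noindent
\textbf{Lemma 1.} \emph{Let $\psi$ be a Bloch wave. For almost every $m$ and every finite modification $\tilde m$ of $m$,}
\[
\T(m,\tilde m):=\big\langle\psi(m),[H(\tilde m)-H(m)]\psi(\tilde m)\big\rangle=0 .
\]

\emph{Reduction.} The amplitude is a finite sum of products of square-integrable variables. It suffices to prove
\begin{equation}
\theta:=\E\,\T(m^\alpha,m^{\alpha'})=0
\label{eq:theta}
\end{equation}
for all blocks $Q$ and all patterns $\alpha,\alpha'$ that agree on the outer layer of $Q$. Indeed, for a pattern $\gamma$ on a fixed finite set, Eq.~\eqref{eq:theta} gives $\E[\T(m,m^\gamma)|m_Q]=0$ for all large $Q$. Martingale convergence as $Q\uparrow\Z^2$ then gives the lemma.

We use Appendix~\ref{AppSpr} with $\lambda=1/R$, and write $\psi=\psi(m)$, $\psi'=\psi(m')$, $H=H(m)$ and $H'=H(m')$. Then $H'-H=\sum_j\zeta_jV_j$, where $V_j$ is the translate to $Q_j$ of a fixed matrix supported in $Q$. Set
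\[
W=\sum_j\zeta_j\langle\psi,V_j\psi'\rangle .
\]

\emph{Green's identity.} Let $\chi$ equal $1$ on $\Lambda$, vary by at most $C/R$ along each bond, and be supported in the interior of a box $\Lambda'$ of side at most $CR$. Since $\psi$ and $\psi'$ have the same energy, $\langle\psi,(\chi H'-H\chi)\psi'\rangle=0$. This reads $W=\langle\psi,[H,\chi]\psi'\rangle$. The same identity with $m'=m$ gives $\langle\psi,[H,\chi]\psi\rangle=0$. Subtracting, we get
\begin{equation}
|W|\le\frac CR\,\|\psi\|_{\Lambda'}\,\|\psi'-\psi\|_{\Lambda'} ,
\label{eq:green}
\end{equation}
where $\|\cdot\|_{\Lambda'}$ is the $\ell^2$ norm on $\Lambda'$.

\emph{Local approximation.} Given $0<\varepsilon<1$, choose $f\in\mathfrak h_k$ within distance $\varepsilon$ of $\psi$ and such that $f(0)$ depends on finitely many sites. In the rest of this proof, $C$ is independent of $\varepsilon$ and $R$, while $C_f$ may depend on $f$.

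Let $G$ be the event $D(m')\le D_*=2e^{\E h^2}$. By Eq.~\eqref{eq:D}, $\Prob(G)\ge1/2$. Also, for any function $g\ge0$,
\begin{equation}
\E[1_G\,g(m')]\le D_*\,\E g(m).
\label{eq:trunc}
\end{equation}
We have $\E|f(x,m')-f(x,m)|^2\le C_f\lambda$. Together with Eq.~\eqref{eq:trunc}, this gives
\[
\E\big[1_G\|\psi'-\psi\|^2_{\Lambda'}\big]\le CR^2(\varepsilon^2+C_f\lambda).
\]
Equation~\eqref{eq:green} and the Cauchy--Schwarz inequality then yield
\begin{equation}
\limsup_{R\to\infty}R^{-1}\E[1_G|W|]\le C\varepsilon .
\label{eq:Wsmall}
\end{equation}

Define $W_f$ like $W$, and $\theta_f$ like $\theta$, with $f$ in place of $\psi$. Then $|\theta_f-\theta|\le C\varepsilon$. By Eqs.~\eqref{eq:post} and \eqref{eq:trunc}, $\E[1_G\zeta_jg(m)]$ and $\E[1_G\zeta_jg(m')]$ are both at most $C\lambda\E g$ for $g\ge0$. Applying the Cauchy--Schwarz inequality in each cell, we find
\begin{equation}
\E[1_G|W-W_f|]\le C\lambda R^2\varepsilon=CR\varepsilon .
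\label{eq:Wf}
\end{equation}

The terms of $W_f$ are bounded, have a finite range of dependence, and are each nonzero with probability at most $\lambda$. The variance of $W_f$ is thus at most $C_fR$. Its mean is $R\,\Prob(\alpha)[\theta_f+o(1)]$, because the cells near a changed cell are unchanged with probability $1-O(\lambda)$. Hence $W_f/R\to\Prob(\alpha)\theta_f$ in $L^2$.

Equations~\eqref{eq:Wsmall} and \eqref{eq:Wf}, with $\Prob(G)\ge1/2$, now give $|\theta_f|\le C\varepsilon$. Therefore $|\theta|\le C\varepsilon$ for every $\varepsilon$, and $\theta=0$. \hfill$\square$

\section{Rigidity of Spaces of Solutions}
\label{AppRig}

Fix $E\notin\A$. Since $E\ne0$, solutions of $Hu=Eu$ vanish on vacant sites. Suppose that, for almost every $m$, we are given a vector space $K(m)$ of solutions on $\Z^2$. No growth condition is imposed. Let $r_B(m)$ be the dimension of the restriction of $K(m)$ to a finite set $B$. We make three assumptions.

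\begin{itemize}
\item[(a)] $K$ is covariant under translations in $5\Z^2$, and the $r_B$ are measurable.
\item[(b)] For each block $Q$, the subspace of $K(m)$ vanishing on $Q^+$ does not depend on $m_Q$.
\item[(c)] Let $Q$ be an empty block of at least $3\times3$ tiles. Let $y\in\partial Q$ be an occupied site, not adjacent to a corner of $Q$, at which some element of $K(m)$ is nonzero. Then a suitable change of $m$ inside $Q$ replaces $K(m)$ by $\{u\in K(m):u(y)=0\}$.
\end{itemize}

\noindent
\textbf{Lemma 2.} \emph{Under these assumptions, $K(m)=\{0\}$ almost surely.}
\medskip

\emph{Boundary bound.} We use the notation of Appendix~\ref{AppSpr}. If a solution $u$ vanishes on $\partial\Lambda$ and on the outer layer of $\Lambda$, then $1_\Lambda u$ is a solution of finite support. It is zero because $E\notin\A$. Hence
\begin{equation}
0\le r_{\Lambda^+}\le8qR .
\label{eq:bdry}
\end{equation}
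This type of boundary count goes back to \cite{DeSo}.

\emph{Mean increments vanish.} By (b), if $Q^+\subset B$, then $r_B-r_{Q^+}$ does not depend on $m_Q$. Let
\[
d(m)=r_{Q^+}(m^{\alpha'})-r_{Q^+}(m^\alpha),
\]
which is a bounded function. Changing cell $j$ from $\alpha$ to $\alpha'$ changes $r_{\Lambda^+}$ by exactly $d(\tau_{qj}m)$. Writing $\E_\lambda$ for the average under the law of $m'$, we get
\[
\frac{\partial}{\partial\lambda}\E_\lambda r_{\Lambda^+}=\Prob(\alpha)\,\E_\lambda\sum_jd\circ\tau_{qj}.
\]
By the ergodic theorem, $R^{-2}\sum_jd\circ\tau_{qj}\to\E d$ in $L^2(\Prob)$. By Eq.~\eqref{eq:D} and the Cauchy--Schwarz inequality, its $\E_\lambda$ average also tends to $\E d$, uniformly for $\lambda\le A/R$. Integrating over $\lambda$,
\[
\E_{A/R}\,r_{\Lambda^+}-\E\,r_{\Lambda^+}=AR\,\Prob(\alpha)\,[\E d+o(1)].
\]
Equation~\eqref{eq:bdry} gives $A\,\Prob(\alpha)|\E d|\le8q$. Since $A$ is arbitrary, $\E d=0$.

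\emph{Increments vanish.} Let $\gamma$ be a pattern on a block $B$, and let $\Delta=r_{B^+}(m^\gamma)-r_{B^+}(m)$. By (b), $\Delta$ is also the increment of $r_{Q^+}$ for any block $Q\supset B$. The previous step gives $\E[\Delta|m_Q]=0$ for all such $Q$, so $\Delta=0$. Thus, almost surely, $r_{B^+}$ does not depend on $m_B$, for every block $B$.

\emph{Conclusion.} By the Borel--Cantelli lemma, every site lies in arbitrarily large blocks $B$ such that the eight sites of $\partial B$ adjacent to the corners are vacant. Take such a block and empty it. This does not change $r_{B^+}$. If a solution in the new space were nonzero at some $y\in\partial B$, then (c) would lower $r_{B^+}$ by one through a change inside $B$, which is impossible. Hence $r_{B^+}=0$ for the emptied configuration, and so also for $m$. \hfill$\square$

\section{Proof of Result 1}
\label{AppR1}

Let $\psi$ be a Bloch wave with energy $E$. Let $\mathcal V$ be the span of the functions of finite support and of the $\psi(\tilde m)$, where $\tilde m$ runs over the finite modifications of $m$. The space $\mathcal V$ is the same for all these configurations. For $u\in\mathcal V$, the function $(H-E)u$ has finite support. We can therefore define on $\mathcal V$
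\begin{equation}
\Omega(u,v)=\langle(H-E)u,v\rangle-\langle u,(H-E)v\rangle .
\label{eq:Omega}
\end{equation}
This form does not change if $H$ is evaluated in a finite modification of $m$. It vanishes if $u$ or $v$ has finite support. Using $H=H(m_1)$, we also find $\Omega(\psi(m_1),\psi(m_2))=\T(m_1,m_2)$. By Lemma 1,
\begin{equation}
\Omega=0\quad\text{on }\mathcal V .
\label{eq:iso}
\end{equation}

Now suppose that $E\notin\A$, and set
\[
K(m)=\{u\in\mathcal V:\ H(m)u=Eu\}.
\]
Covariance is clear. Since $\mathcal V$ has a countable measurable spanning family, $r_B$ is a supremum of dimensions computed from finite measurable matrices. This gives (a). Property (b) holds because $H(m)u$ does not depend on $m_Q$ when $u$ vanishes on $Q^+$.

For (c), let $x$ be the neighbor of $y$ in $Q$, and let $\tilde m$ be obtained by occupying $x$. The only occupied neighbor of $x$ is $y$. Thus $H(\tilde m)-H(m)=bb^{\mathsf T}$ with $b=\delta_x-\delta_y$. For $u\in K(m)$ and $v\in K(\tilde m)$, Eq.~\eqref{eq:iso} reads
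\[
\langle u,b\rangle\langle b,v\rangle=0 .
\]
Choose $u$ with $u(y)\ne0$. Since $u(x)=0$, we obtain $\langle b,v\rangle=0$. Then $v\in K(m)$, and $v(y)=v(x)=0$. Conversely, any element of $K(m)$ that vanishes at $y$ is orthogonal to $b$ and belongs to $K(\tilde m)$. This proves (c). The finite-dimensional version of this rank-one step is standard; see, e.g., \cite{GN}.

Lemma 2 gives $K(m)=\{0\}$. Since $\psi(m)\in K(m)$, this contradicts $\psi\ne0$ and proves the first part of Result 1.

For the second part, choose for each $E\in\A$ a polyomino eigenvector $\varphi$. The nonzero trigonometric polynomial $\hat\varphi$ vanishes only on a null set. Equation~\eqref{eq:fin} and the countability of $\A$ conclude the proof.

\section{Proof of Result 2}
\label{AppR2}

The measure $\mu_k^{\rm fin}$ is atomic and has mass $1-P_\infty$. This gives the statement for $\rho\ge\rho^*$ and the upper bound in Eq.~\eqref{eq:R2}. We now prove the lower bound.

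\subsection{Movable Spins}

A tile is a \emph{fork} if, in tile coordinates, its occupied sites are $(2,0)$, $(2,1)$, $(2,2)$ and exactly one of $(1,2)$, $(3,2)$, $(2,3)$. We call this last site the \emph{tip}. Its only occupied neighbor is $(2,2)$. The three choices have the same probability and give isomorphic magnetic graphs.

Let $X$ be the set of all tips, and $X_0$ its intersection with the tile at the origin. Define the measure
\[
\mathcal N_X(I)=\E\sum_{x\in X_0}\langle\delta_x,1_I(H)\delta_x\rangle .
\]
We claim that
\begin{equation}
\mu_k\ge\frac{s(k)}{25p}\,\mathcal N_X .
\label{eq:dom}
\end{equation}

Let $B$ be a block, $H_B$ the Laplacian of its occupied sites, and $g$ a polynomial that is nonnegative on $[0,8]$. Condition on everything except the choice of tip in each fork, and identify the resulting graphs. Then $H_B$ is a fixed matrix. The components of $e_k$ at the tips are independent with variance $s(k)$, and its other components are fixed. Under this conditioning,
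\[
\E\langle e_k,g(H_B)e_k\rangle=\langle\E e_k,g(H_B)\E e_k\rangle+s(k)\!\!\sum_{x\in X\cap B}\!\!g(H_B)_{xx}.
\]
The first term is nonnegative. We average, divide by $p|B|$ and let $B\uparrow\Z^2$. This gives Eq.~\eqref{eq:dom} tested against $g$, and polynomial approximation proves the claim.

\subsection{Unique Continuation from the Tips}

\noindent
\textbf{Lemma 3.} \emph{Almost surely, for every transcendental number $E$, the only solution of $Hu=Eu$ that vanishes on $X$ is $u=0$.}
\medskip

Fix a transcendental $E$, so that $E\notin\A$. Let $K(m)$ be the space of all solutions that vanish on $X$. It is the annihilator of the vectors $(H-E)\delta_x$, $x\in\Z^2$, and $\delta_x$, $x\in X$. Its restriction to $B$ is the annihilator of those finite combinations of these vectors that are supported in $B$. Hence $r_B$ is determined by the ranks of finite matrices whose entries are integer polynomials in $E$. It is measurable, and it takes the same value for all transcendental $E$. (Ranks at a generic energy are also used in \cite{GN}.) It thus suffices to apply Lemma 2 for one value of $E$.

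Properties (a) and (b) hold, since a change inside a block does not affect the tips outside it.

For (c), let $x_1$ be the neighbor of $y$ in $Q$, and let $x_2$ be the next site in the same direction. Place a fork in a tile that does not touch the boundary of $Q$. Join $x_2$ to the site just below the entry $(2,0)$ of this tile by a shortest path in $Q$ that avoids the tile and the outer layer of $Q$. Occupy $x_1$ and this path. The new occupied sites form a chain without shortcuts, attached to the rest of the lattice only at $y$ and ending in a tip.

If a solution vanishes at this tip, the equation at the tip makes it vanish at the next site. By induction, it vanishes along the whole chain and at $y$. It is then an element of the old space that vanishes at $y$. Conversely, every such element belongs to the new space. This proves (c) and the lemma. \hfill$\square$

\subsection{Continuous Part of the Density of States}

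Let $\mathcal N(I)=\E\langle\delta_0,1_I(H)\delta_0\rangle$. We show that $\mathcal N$ is not purely atomic for $\rho<\rho^*$. This step is the path-matching argument of \cite{BSV}, itself based on \cite{KS}, which we transcribe for the site-diluted Laplacian.

Let $B=\{1,\dots,R\}^2$, and let $n$ be the maximal number of disjoint occupied left-right crossings of $B$. For $\rho<\rho^*$, there is a constant $c>0$ such that $\E n\ge cR$ for large $R$ \cite[Ch.~11]{Kesten82}. Let $a_1,\dots,a_n$ and $b_1,\dots,b_n$ be the left and right endpoints of such crossings, ordered from bottom to top. Regard $H_B$ as a matrix on all of $B$. Let $M(z)$ be the matrix $z-H_B$ with each row $b_i$ replaced by $\delta_{a_i}^{\mathsf T}$.

A nonzero term of $\det M(z)$ consists of $n$ disjoint occupied paths from the $a_i$ to the $b_j$, together with a permutation of the other sites. By planarity, $a_i$ is joined to $b_i$. Let $v\ge nR$ be the smallest total number of sites on such paths. The terms of highest degree use $v$ path sites and fix all other sites. They all have leading coefficient $(-1)^{v-n}$, so they do not cancel. Thus $\det M$ is a nonzero polynomial of degree at most $R^2-nR$.

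Take distinct energies $E_1,\dots,E_l$. Let $U_i$ be the space of $E_i$-eigenvectors of $H_B$ that vanish on the outer layer of $B$. It lies in the kernel of $M(E_i)$, so $E_i$ is a root of order at least $\dim U_i$. Hence $\sum_i\dim U_i\le R^2-nR$.

On the other hand, let $\Pi_i$ be the eigenprojector of $H$ at $E_i$ in $\ell^2(\Z^2)$. The restriction of its range to $B$ has dimension at least $\mathrm{Tr}(1_B\Pi_i1_B)$. Requiring a function to vanish on $\partial B$ and on the outer layer of $B$ imposes at most $8R$ conditions. Thus
\[
\E\dim U_i\ge\mathcal N(\{E_i\})R^2-8R .
\]
Letting $R\to\infty$, we obtain $\sum_i\mathcal N(\{E_i\})\le1-c$. The continuous part of $\mathcal N$ therefore has mass at least $c$.

\subsection{Conclusion of the Proof}

Let $\mathbb T$ be the set of transcendental real numbers, and let $\Pi=1_{\mathbb T}(H)$. The complement of $\mathbb T$ is countable, so $\mathcal N(\mathbb T)>0$. Thus $\Pi\delta_0\ne0$ with positive probability.

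Suppose that $\mathcal N_X(\mathbb T)=0$. Then, almost surely, $\Pi\delta_x=0$ for all $x\in X$. In a configuration with $\Pi\delta_0\ne0$, the measures
\[
\sigma_x(I)=\langle\delta_x,1_I(H)\Pi\delta_0\rangle
\]
are absolutely continuous with respect to $\sigma_0$, which is nonzero and carried by $\mathbb T$. For $\sigma_0$-almost every $E$, the function $u(x)=(d\sigma_x/d\sigma_0)(E)$ solves $Hu=Eu$, equals $1$ at the origin and vanishes on $X$. This contradicts Lemma 3.

Hence $\kappa(\rho)=\mathcal N_X(\mathbb T)/(25p)$ is positive. By Result 1, $\mu_k$ has no atom in $\mathbb T$. By Eq.~\eqref{eq:dom}, its continuous part has mass at least $\kappa(\rho)s(k)$.

\section{Proof of Result 3}
\label{AppR3}

By Eq.~\eqref{eq:w0} and dominated convergence, $w_k(0)\to1-P_\infty$ as $k\to0$. Since $\sum_{E>0}w_k(E)^2\le\sup_{E>0}w_k(E)$, it remains to show that this supremum tends to zero.

The mass of $\mu_k^{\rm fin}$ at $E>0$ is $1-P_\infty-w_k(0)$, which tends to zero. Equation~\eqref{eq:form} gives $\int E\,d\mu_k\le|k|^2$, so $\mu_k([\eta,8])\to0$ for every $\eta>0$. It is therefore enough to prove, for $\rho<\rho^*$, that
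\begin{equation}
\lim_{\eta\to0}\ \sup_k\ \sup_{0<E<\eta}\mu_k^\infty(\{E\})=0 .
\label{eq:low}
\end{equation}
An atom of $\mu_k^\infty$ has weight $|\llb\psi,e_k\rrb|^2/p\le(\E|\psi(0)|)^2/p$, where $\psi$ is a normalized Bloch wave supported on the infinite cluster. We now bound $\E|\psi(0)|$.

\emph{Dangling chains.} Fix an integer $M$. A site $y\in(M+5)\Z^2$ is a \emph{base} if it is occupied and the rectangle $y+[1,M+1]\times[-1,3]$ carries one of the following $M$ patterns. In pattern $j$, and relative to $y$, the occupied sites are the chain $(1,0),\dots,(j,0)$ and the $M-j$ sites $(2,2),\dots,(M-j+1,2)$. The latter are isolated from the rest of the lattice and serve to make all patterns equally likely. The rectangles are disjoint and contain no site of $(M+5)\Z^2$.

Fix a base $y$ and the configuration outside its rectangle. Let $\psi_j$ be the Bloch wave for pattern $j$. The chain acts as a potential at $y$, as in \cite{KP}. More precisely, for small $E$, the equations on the chain determine $\psi_j$ there as $\psi_j(y)[1+O(E)]$, with real coefficients. Summing these equations gives
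\[
\psi_j(y)-\psi_j(y+\hat e_x)=\Sigma_j\,\psi_j(y),\quad \Sigma_j=-jE+O(E^2).
\]
The real numbers $\Sigma_1,\dots,\Sigma_M$ are distinct for $0<E<\eta_M$, where $\eta_M$ depends only on $M$.

Let $H_0$ be the Hamiltonian with the rectangle emptied, and let $\phi_j$ be $\psi_j$ set to zero on the rectangle. Then $(H_0-E)\phi_j=-\Sigma_j\psi_j(y)\delta_y$. Equation~\eqref{eq:iso}, which holds at every energy, gives
\[
0=\Omega(\phi_i,\phi_j)=(\Sigma_j-\Sigma_i)\,\psi_i(y)^*\psi_j(y).
\]
Hence $\psi(y)\ne0$ for at most one of the $M$ patterns.

\emph{From a base to the origin.} The infinite cluster meets a large box with positive probability. Occupying all sites of that box, except as required by one pattern, puts a base on the infinite cluster. By ergodicity and uniqueness, the infinite cluster almost surely contains a base.

When the origin is on the infinite cluster, let $Y$ be the base nearest to it in the graph distance, with ties broken in a fixed order. Neither this event nor $Y$ depends on which patterns the bases carry. These patterns are conditionally independent and uniform. Therefore $\psi(Y)\ne0$ with conditional probability at most $1/M$.

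Choose $L_M$ so that, with probability at least $1-1/M$, the origin is off the infinite cluster or within graph distance $L_M$ of $Y$. Outside an event of probability $2/M$, either $\psi(0)=0$ or the origin is joined to a zero of $\psi$ by an occupied path of length at most $L_M$. In the latter case, $|\psi(0)|$ is at most the sum of $|\psi(x)-\psi(x')|$ over the occupied bonds within distance $L_M$ of the origin. Equation~\eqref{eq:form} and the Cauchy--Schwarz inequality give
\[
\E|\psi(0)|\le\sqrt{2/M}+CL_M^2\sqrt E
\]
for $0<E<\eta_M$, uniformly in $k$. Letting $E\to0$ and then $M\to\infty$ proves Eq.~\eqref{eq:low}.

\section{Proof of Result 4}
\label{AppR4}

Write $w=w_k(0)$. Since $w^2\le\F\le w^2+(1-w)^2$ and $w\ge\rho^4$,
\[
2\rho^4(1-w)\le1-\F\le1-w^2\le2(1-w).
\]
It thus suffices to estimate $1-w$.

Let $B_r=[-r,r]^2$, and let $\pi_\rho(r)$ be the one-arm probability at density $\rho$. We use the following standard facts \cite{Kesten87,Nolin}. They hold uniformly near $\rho^*$. In (i) and (ii), all scales are at most a fixed multiple of $\xi$.

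\begin{itemize}
\item[(i)] Rectangles and annuli of bounded aspect ratio contain occupied crossings and circuits with probability bounded below. The same holds for vacant paths in the matching lattice.
\item[(ii)] One has $\pi_\rho(r)\asymp\pi_1(r)$ and $\pi_1(2r)\asymp\pi_1(r)$. For $r\le R$, an arm from $B_r$ to $\partial B_R$ has probability $\asymp\pi_1(R)/\pi_1(r)$, which is at least $cr/R$.
\item[(iii)] For $\rho<\rho^*$, $P_\infty\asymp\pi_1(\xi)$.
\item[(iv)] For $\rho>\rho^*$ and $r\ge\xi$, $\pi_\rho(r)\le C\pi_1(\xi)e^{-cr/\xi}$.
\end{itemize}
In particular, (ii) implies
\begin{equation}
\sum_{r\le R}r\,\pi_1(r)\le CR^2\pi_1(R).
\label{eq:sum}
\end{equation}

Given the shape of a finite cluster $\Cl_0$, the origin is uniformly distributed in it. Equation~\eqref{eq:w0} therefore becomes
\begin{equation}
1-w=P_\infty+\E^\circ\Big[\sum_{x\in\Cl_0}\frac{1-\cos k\cdot x}{|\Cl_0|};\ |\Cl_0|<\infty\Big].
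\label{eq:def}
\end{equation}

\emph{Upper bounds.} If $r_0$ is the radius of $\Cl_0$, Eq.~\eqref{eq:def} gives $1-w\le C\,\E^\circ\min(1,|k|^2r_0^2)$. Hence
\[
1-w\le C\pi_\rho(\ell)+C|k|^2\sum_{r\le\ell}r\,\pi_\rho(r)\le C\pi_1(\ell).
\]
This is the required bound unless $\rho>\rho^*$ and $|k|\xi<1$. In that case, (iv) and Eq.~\eqref{eq:sum} give
\[
1-w\le C|k|^2\sum_{r\ge1}r\,\pi_\rho(r)\le C|k|^2\xi^2\pi_1(\xi).
\]

\emph{Lower bounds.} If $\rho<\rho^*$ and $|k|\xi<1$, the bound follows from (iii) and Eq.~\eqref{eq:def}. In all other cases, it suffices to show that $1-w\ge c|k|^2R^2\pi_1(R)$ with $R=\lfloor\ell\rfloor$.

Let $\mathcal D$ be the disk of radius $R/2$ centered at $Rk/|k|$. On it, $|k|R/2\le k\cdot x\le3/2$, so $1-\cos k\cdot x\ge c|k|^2R^2$. Let $O$ be the event that a vacant circuit in $B_{4R}\setminus B_{3R}$ surrounds the origin. Let $Z$ be $1_O$ times the number of sites of $\mathcal D$ connected to the origin inside $B_{2R}$. With the convention $Z/|\Cl_0|=0$ when $Z=0$, the Cauchy--Schwarz inequality gives
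\begin{equation}
\frac{1-w}{c|k|^2R^2}\ge\E^\circ\frac Z{|\Cl_0|}\ge\frac{(\E^\circ Z)^2}{\E^\circ[Z|\Cl_0|]} .
\label{eq:CS}
\end{equation}

Arms from the origin and from $x\in\mathcal D$ can be glued inside $B_{2R}$ using (i) and the Harris inequality. The event $O$ is independent of that box and has probability bounded below. Hence $\E^\circ Z\ge cR^2\pi_1(R)^2$.

For the denominator, $\Cl_0\subset B_{4R}$ on $O$. Take $x\in\mathcal D$ and $y\in B_{4R}$, and let $r=\max[1,\min(|y|,|y-x|)]$. Suppose that $0$, $x$ and $y$ are connected. If $r\le R/20$, there are four arms in disjoint regions: two of length of order $r$ from the two close points, one from scale $r$ to a scale of order $R$ around this pair, and one of length of order $R$ from the third point. If $r>R/20$, there are three arms of length of order $R$ in disjoint regions. By (ii), the probability is at most $C\pi_1(r)\pi_1(R)^2$ in both cases.

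Summing over $x$ and $y$ with Eq.~\eqref{eq:sum} gives $\E^\circ[Z|\Cl_0|]\le CR^4\pi_1(R)^3$. The right-hand side of Eq.~\eqref{eq:CS} is thus at least $c\,\pi_1(R)$, which completes the proof.

\end{document}
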